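\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\B}{\mathbb B}
\newcommand{\Bbar}{\overline{\mathbb B}}
\newcommand{\hull}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Hausdorff dimension and orbit counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-elementary discrete M\"obius group with critical exponent
$\delta(G)$, limit set $\Lambda$ and conical limit set $\Lambda_c$. We give
short proofs of two theorems of Bishop and Jones:
\begin{enumerate}
\item $\delta(G)=\dim(\Lambda_c)$.
\item If $G$ is a finitely generated, geometrically infinite Kleinian group,
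then $\dim(\Lambda)=2$.
\end{enumerate}
The first proof constructs no measure, separated subset or free semigroup.
The second uses no heat kernel and no spectral theory.
\end{abstract}
\maketitle

\section{Statement of results}\label{statement}

Let $\B$ be the unit ball of $\mathbb R^n$, $n\ge2$, with boundary sphere $S$
and hyperbolic metric $\rho$. Let $G$ be a discrete group of M\"obius
transformations of $\B$, so that for each $R$ only finitely many $g\in G$
satisfy $\rho(0,g(0))\le R$. The orbit $G(0)$ accumulates on the {\it limit
set} $\Lambda\subset S$, and we write $\Omega=S\setminus\Lambda$. The group is
{\it non-elementary} if $\Lambda$ has more than two points. In that case no
point of $S$ is fixed by all of $G$. The {\it critical exponent} is
$$\delta(G)=\inf\Big\{s:\ \sum_{g\in G}e^{-s\rho(0,g(0))}<\infty\Big\}.$$
The {\it conical limit set} $\Lambda_c$ consists of the points of $S$ that are
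non-tangential limits of orbit points. It contains the set $\Lambda_b$ of those
$\xi\in S$ for which the whole radius $[0,\xi)$ stays within a bounded
hyperbolic distance of $G(0)$. These $\xi$ are the directions of bounded
geodesic rays in $\B/G$. Throughout, $\dim$ is Hausdorff dimension.

When $n=3$, a discrete $G\subset\mathrm{PSL}(2,\mathbb C)$ is {\it Kleinian} if
$\Omega\neq\emptyset$. It is {\it geometrically finite} if it has a finite
sided fundamental polyhedron, and {\it geometrically infinite} otherwise.

Our purpose is to give a simpler proof of the main theorem of Bishop and Jones
\cite{BJ}, which is the first statement below. Their theorem on geometrically
infinite groups also has a short proof, and we include it.

\begin{thm}\label{main}
For every non-elementary discrete M\"obius group $G$ of $\B$,
$$\delta(G)=\dim(\Lambda_c)=\dim(\Lambda_b).$$
\end{thm}

\begin{thm}\label{dim2}
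The limit set of a finitely generated, geometrically infinite Kleinian group
has dimension $2$.
\end{thm}

\begin{cor}\label{area0}
A non-elementary, finitely generated Kleinian group with $\area(\Lambda)=0$
satisfies $\delta(G)=\dim(\Lambda)$.
\end{cor}

These are Theorems 1.1, 1.4 and 1.7 in the 1994 version of \cite{BJ}. The other
four theorems listed there are not treated here.

For Fuchsian groups and for geometrically finite groups, Theorem~\ref{main}
goes back to Patterson \cite{Pat} and Sullivan \cite{Su79,Su84}. To prove it in
general, Bishop and Jones locate a point near which the Poincar\'e series
diverges, choose well separated orbit points there, grow a tree from them, and
put a Frostman measure on its boundary. This construction was developed in
\cite{Pau,St,DSU,MY}. A later approach replaces the tree by a free semigroup of
nearly full critical exponent \cite{PPS,Me,Y,Sk,Ch}. Mercat's proof \cite{Me},
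by way of contracting and Schottky semigroups, is the closest to ours. Two
ideas used below belong to that literature. One is to iterate a single finite
set of elements of comparable size. The other is to multiply by a fixed element
so as to separate the attracting and repelling directions, which goes back to
\cite{AMS}.

The simplification lies in what is done with this finite set. We bound its
cardinality directly by a power whose exponent is $\dim(\Lambda_b)$, using an
averaging argument on coverings (Lemma~\ref{cover}). That argument allows the
pieces to overlap and needs only a one-sided estimate for each generator. So we
do not thin out the set, prove freeness, estimate the size of long products, or
build a measure. There is also no point of divergence to find and no
$\epsilon$ to lose. For contractions with disjoint images Lemma~\ref{cover} is
a textbook estimate \cite[Chapter 9]{Fa}, and arguing by repeated magnification
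is in the spirit of Furstenberg \cite{Fu}. The resulting orbit count
(Theorem~\ref{count}), with $\delta(G)$ as the exponent, was obtained by
Sullivan \cite{Su79} from the Patterson measure.

For Theorem~\ref{dim2} we follow \cite{BJ} in showing that a geometrically
infinite group cannot have both $\delta(G)<2$ and $\area(\Lambda)=0$. The
argument there, like its extension in \cite{CQY}, combines Sullivan's formula
for the bottom of the spectrum \cite{Su87}, Davies' heat kernel bound, and a
sequence of points of large injectivity radius going to infinity in the convex
core. The theorem also follows from tameness \cite{Ag,CG} and work of Canary
\cite{Ca}. We use instead one explicit integral and the Cauchy--Schwarz
inequality. This step is Schur's test, and it corresponds to the elementary
half of Sullivan's formula. The volume bound it yields resembles Canary's
inequality for geometrically finite manifolds \cite[Theorem A]{Ca}.

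The sections are as follows.
\begin{description}
\item[Section~\ref{conical}] The complete proof of Theorem~\ref{main}. It uses
two standard formulas for M\"obius maps and nothing from the later sections.
\item[Section~\ref{hullsec}] The classical facts needed for
Theorem~\ref{dim2}, and a proof that a shell around the convex core has finite
volume.
\item[Section~\ref{infinite}] The proofs of Theorem~\ref{dim2} and
Corollary~\ref{area0}.
\end{description}

\section{The conical limit set}\label{conical}

For $g\in G$ put $t_g=1-|g(0)|^2$. This lies between $e^{-\rho(0,g(0))}$ and
$4e^{-\rho(0,g(0))}$, so $\delta(G)$ is the exponent of convergence of
$\sum t_g^s$. We need two formulas (see \cite[Chapter II]{Ah81}). The first is
\begin{equation}\label{rho}
\sinh\frac{\rho(x,y)}2=\frac{|x-y|}{\sqrt{(1-|x|^2)(1-|y|^2)}},
\qquad x,y\in\B.
\end{equation}
The second says that if $b=g^{-1}(0)$, then
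\begin{equation}\label{mob}
|g(x)-g(y)|=\frac{t_g\,|x-y|}{[x,b]\,[y,b]},\qquad x,y\in\Bbar,
\end{equation}
where $[x,b]^2=|x-b|^2+(1-|x|^2)(1-|b|^2)$. (In the disk,
$[x,b]=|1-\bar bx|$.) Since $|x-b|\le[x,b]\le2$ and $[0,b]=1$, it follows that
\begin{gather}
|g(x)-g(y)|\ge\tfrac14\,t_g\,|x-y|,\label{lower}\\
|g(x)-g(0)|\cdot|x-g^{-1}(0)|\le t_g.\label{upper}
\end{gather}
Theorem~\ref{main} will come from the following estimate.

\begin{thm}\label{count}
Let $G$ be discrete and non-elementary, and let $d=\dim(\Lambda_b)$. There is a
constant $C$ such that
$$\#\{g\in G:\ r/2<t_g\le r\}\le Cr^{-d},\qquad 0<r\le1.$$
\end{thm}

The first lemma limits how many copies of itself a compact set can contain.

\begin{lemma}\label{cover}
Let $K$ be a non-empty compact metric space, $0<\lambda<1$ and $r>0$. Suppose
$f_1,\dots,f_N:K\to K$ satisfy $|f_i(x)-f_i(y)|\ge\lambda|x-y|$, and that each
set of diameter at most $r$ meets $f_i(K)$ for at most $m$ values of $i$. Then
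$N\le m\lambda^{-\dim(K)}$.
\end{lemma}

\begin{proof}
If not, there is an $s>\dim(K)$ with $N\ge m\lambda^{-s}$. Consider finite
coverings of $K$ by sets $E_j$ carrying positive weights $r_j\ge\diam(E_j)$.
Call such a covering {\it cheap} if its cost $\sum r_j^s$ is at most $r^s$.
One exists because $K$ is compact and $s>\dim(K)$. All weights in a cheap
covering are at most $r$.

Given a cheap covering, for each $i$ the non-empty sets among the
$f_i^{-1}(E_j)$, with weights $r_j/\lambda$, again cover $K$. Each $j$ occurs
in at most $m$ of these $N$ coverings, so their costs add up to at most
$m\lambda^{-s}r^s\le Nr^s$. Hence one of them is cheap, and its smallest weight
is at least $1/\lambda$ times the previous smallest weight. Repeating this
eventually gives a cheap covering with a weight larger than $r$, a
contradiction.
\end{proof}

The second lemma supplies the set $K$. For $a\in S$ and $0<\eta<1/3$, let
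$$P=\{x\in\Bbar:|x-a|\le3\eta\},\qquad Q=\{x\in\Bbar:|x-a|\le2\eta\}.$$

\begin{lemma}\label{attractor}
If $f_1,\dots,f_N\in G$, $N\ge1$, all map $P$ into $Q$, then there is a
non-empty compact set $K\subset P\cap\Lambda_b$ with $f_i(K)\subset K$ for
every $i$.
\end{lemma}

\begin{proof}
Let $P_0=P$ and $P_{k+1}=\bigcup_if_i(P_k)$. These compact sets decrease, so
$K=\bigcap_kP_k$ is non-empty and compact, and $f_i(K)\subset K$.

Fix $\xi\in K$. For any $k$ we can write $\xi\in f_{i_1}\cdots f_{i_{k+1}}(P)$.
Put $w_j=f_{i_1}\cdots f_{i_j}$ for $0\le j\le k$, so that $\xi\in w_j(Q)$.
Because $w_j(P)\subset P$ and $0\notin P$, the point $w_j^{-1}(0)$ lies outside
$P$, and hence at distance at least $\eta$ from $Q$. Now \eqref{upper} gives
\begin{equation}\label{cone}
|\xi-z_j|\le(1-|z_j|^2)/\eta,\qquad\text{where } z_j=w_j(0).
\end{equation}
The $w_j$ are distinct, since a non-empty product of the $f_i$ maps $P$ into
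$Q\neq P$. By discreteness, $\max_j\rho(0,z_j)\to\infty$ as $k\to\infty$. In
particular \eqref{cone} forces $\xi\in S$.

The point $z_j'=|z_j|\xi$ lies on the radius $[0,\xi)$, and
$|z_j-z_j'|\le(1+1/\eta)(1-|z_j|^2)$ by \eqref{cone}. So \eqref{rho} bounds
$\rho(z_j,z_j')$ in terms of $\eta$ alone. The points $z_j'$ start at $0$, move
along the radius in steps of length at most $\max_i\rho(0,f_i(0))$, and go as
far out as we please when $k$ is large. Thus the entire radius is within a
bounded distance of $G(0)$, that is, $\xi\in\Lambda_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Fix $(a,b)\in S\times S$. Since $G$ has no fixed point on $S$, some $h\in G$
has $h(a)\ne b$. Take $\eta<1/3$ so small that $\dist(b,h(P))\ge2\eta$. For
$r\le\eta^2$ we will count the set
$$F=\{g\in G:\ r/2<t_g\le r,\ \ |g(0)-a|<\eta,\ \ |g^{-1}(0)-b|<\eta\},$$
which we may assume is not empty. If $g\in F$ and $x\in P$, then
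$|h(x)-g^{-1}(0)|\ge\eta$, and \eqref{upper} gives
\begin{equation}\label{small}
|gh(x)-g(0)|\le r/\eta\le\eta.
\end{equation}
So the maps $gh$, $g\in F$, send $P$ into $Q$. Let $K\subset P\cap\Lambda_b$ be
the set that Lemma~\ref{attractor} provides for them.

By \eqref{lower}, these maps satisfy the first hypothesis of Lemma~\ref{cover}
with $\lambda=t_hr/32$. For the second, suppose a set of diameter at most $r$
meets both $g_1h(K)$ and $g_2h(K)$, where $g_1,g_2\in F$. Then
$|g_1(0)-g_2(0)|\le3r/\eta$ by \eqref{small}, so \eqref{rho} gives
$$\sinh\tfrac12\rho(g_1(0),g_2(0))\le6/\eta.$$
By discreteness this confines $g_1^{-1}g_2$ to a finite set, whose size $m$
does not depend on $r$. As $\dim(K)\le d$, Lemma~\ref{cover} yields
$$\#F\le m\,(32/t_h)^d\,r^{-d}.$$

Finally, finitely many of the open sets
$\{(x,y):|x-a|<\eta,\ |y-b|<\eta\}$, with $\eta=\eta(a,b)$, cover $S\times S$.
Their union contains $(g(0),g^{-1}(0))$ whenever $t_g$ is small enough. Adding
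the corresponding estimates proves the theorem for small $r$. The remaining
values of $r$ involve only finitely many elements of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Taking $r=1,\frac12,\frac14,\dots$ in Theorem~\ref{count} shows that
$\sum t_g^s<\infty$ for every $s>d$. Hence
$\delta(G)\le\dim(\Lambda_b)\le\dim(\Lambda_c)$.

The reverse inequality is the usual one. A conical limit point lies, for some
integer $A$, in infinitely many of the Euclidean balls with center $g(0)$ and
radius $At_g$. If $\sum t_g^s<\infty$, then for each $A$ the set of such points
has zero $s$-dimensional measure. Thus $\dim(\Lambda_c)\le\delta(G)$.
\end{proof}

It is noted in \cite{BJ} that Theorem~\ref{main} extends to all rank one
symmetric spaces. The proof above applies in any proper CAT$(-1)$ space with
base point $0$. Replace $|x-y|$ by $D(x,y)=e^{-(x|y)_0}$, where $(x|y)_0$ is
the Gromov product. This function is at most $1$, extends continuously to the
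compactification, satisfies the triangle inequality \cite{NS}, and is the
visual metric on the boundary. Replace $1-|x|^2$ by $D(x,x)$, and take for
$z_j'$ the point of $[0,\xi)$ at distance $\rho(0,z_j)$ from $0$. Writing out
the Gromov products gives
$$e^{\rho(x,y)/2}=\frac{D(x,y)}{\sqrt{D(x,x)D(y,y)}},\qquad
D(g(x),g(y))=\frac{t_g\,D(x,y)}{D(x,b)D(y,b)},$$
with $b=g^{-1}(0)$, and these take the place of \eqref{rho} and \eqref{mob}.

\section{The convex hull of the limit set}\label{hullsec}

From now on $n=3$, and $G$ is a non-elementary, finitely generated Kleinian
group. Let $\hull\subset\B$ be the hyperbolic convex hull of $\Lambda$, let
$\hull_R$ be its closed $R$-neighborhood, and let
$U=\hull_2\setminus\hull_1$. We use the following classical facts.

\begin{enumerate}
\item[(a)] $G$ is geometrically finite if and only if
$\vol(\hull_1/G)<\infty$ (Thurston; see \cite{Bo}). In that case
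$\Lambda\setminus\Lambda_c$ is countable \cite{BM}.
\item[(b)] $\Omega/G$ is a finite union of compact Riemann surfaces with
finitely many points removed. Each puncture has a neighborhood
$D/\langle\gamma\rangle$, where $D\subset\Omega$ is a round disk and
$\gamma\in G$ is a parabolic element preserving $D$ (Ahlfors' finiteness
theorem \cite{Ah64,Be}).
\item[(c)] The nearest point retraction onto $\hull$ extends to a continuous,
$G$-equivariant map $p:\B\cup\Omega\to\hull$. For $\xi\in\Omega$, the point
$p(\xi)$ lies in every closed horoball at $\xi$ that meets $\hull$. For
$y\in\B\setminus\hull$, the ray from $p(y)$ through $y$ ends at a point
$\xi\in\Omega$ with $p(\xi)=p(y)$ \cite{EM}.
\end{enumerate}

Passing to a subgroup of finite index changes neither $\Lambda$ nor
$\delta(G)$, nor whether $\vol(\hull_1/G)$ is finite. By Selberg's lemma we may
therefore assume that $G$ is torsion free. Let $M=\B/G$.

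The next lemma is well known. We prove it because it is the only place where
cusps have to be considered.

\begin{lemma}\label{shell}
$\vol(U/G)<\infty$.
\end{lemma}

\begin{proof}
By (c), $U$ lies in the closed $2$-neighborhood of $p(\Omega)$. A compact part
of $\Omega/G$ contributes a compact subset of $M$, so by (b) it is enough to
treat some neighborhood of each puncture.

Use the upper half-space model with coordinates $(z,\tau)$, $z\in\mathbb C$,
$\tau>0$. Conjugate so that $\gamma(z)=z+1$ and $D$ is an upper half-plane. By
periodicity $\im z$ attains a maximum on $\Lambda\cap\mathbb C$, and we
translate so that it does so at $0$. Then $\hull$ lies in $\{\im z\le0\}$ and
contains the vertical line over every integer. The image of $\{\im\xi\ge1\}$ in
$\Omega/G$ contains a neighborhood of the puncture.

Let $v=\im\xi\ge1$, and let $j$ be an integer nearest to $\operatorname{Re}\xi$.
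The horoball $\{|z-\xi|^2+\tau^2\le3v\tau\}$ contains the point
$(j,v)\in\hull$, so it contains $p(\xi)$. Writing $p(\xi)=(z,\tau)$ and using
$\im z\le0$, we get
$$(v+|\im z|)^2\le3v\tau.$$
Hence $\tau\ge1/3$ and $|\im z|\le\tau$. The $2$-neighborhood of this region
lies in $\{\tau\ge1/A,\ |\im z|\le A\tau\}$ for an absolute constant $A$.
Modulo $\gamma$, the latter set has volume
$\int_{1/A}^\infty2A\tau\cdot\tau^{-3}\,d\tau<\infty$.
\end{proof}

\section{Geometrically infinite groups}\label{infinite}

We keep the notation of Section~\ref{hullsec} and show that the volume of the
shell controls the volume of the core.

\begin{thm}\label{finite}
If $\delta(G)<2$ and $\area(\Lambda)=0$, then $G$ is geometrically finite.
\end{thm}

Let $dy$ denote hyperbolic volume, and put
$$k_\alpha(x,y)=\frac{e^{-\alpha\rho(x,y)}}{\sinh\rho(x,y)}.$$

\begin{lemma}\label{conv}
Let $0<\alpha<1$ and $L=2\pi/(\alpha(1-\alpha))$. For distinct $x,z\in\B$,
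$$\int_\B k_1(x,y)\,k_\alpha(y,z)\,dy\le L\,k_\alpha(x,z).$$
\end{lemma}

\begin{proof}
Let $R=\rho(x,z)$, $t=\rho(x,y)$ and $u=\rho(y,z)$, and let $\theta$ be the
angle at $x$ between $y$ and $z$. In polar coordinates about $x$ the volume
element is $2\pi\sinh^2t\,\sin\theta\,d\theta\,dt$. For fixed $t$, the law of
cosines gives $\sinh u\,du=\sinh R\,\sinh t\,\sin\theta\,d\theta$. So the
integral equals
$$\frac{2\pi}{\sinh R}\int_0^\infty e^{-t}\int_{|R-t|}^{R+t}e^{-\alpha u}\,du\,dt
\le\frac{2\pi}{\alpha\sinh R}\int_0^\infty e^{-t}e^{-\alpha(R-t)}\,dt,$$
and the right side is $L\,k_\alpha(x,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
For measurable, $G$-invariant $f\ge0$ on $\B$, define
$$Tf(x)=\int_\B k_1(x,y)f(y)\,dy.$$
As an operator on $M$, $T$ has the symmetric kernel $\sum_gk_1(x,g(y))$, so
$\int_Mf_1\,Tf_2=\int_Mf_2\,Tf_1$. Each hypothesis of the theorem gives one
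inequality for $T$.

Since $\delta(G)<2$, we can choose $\alpha\in(0,1)$ with $1+\alpha>\delta(G)$.
Then $\varphi(x)=\sum_gk_\alpha(x,g(0))$ is positive, $G$-invariant, and finite
off the orbit $G(0)$. Summing Lemma~\ref{conv} over $z=g(0)$ gives
\begin{equation}\label{super}
T\varphi\le L\varphi\qquad\text{off } G(0).
\end{equation}

Since $\area(\Lambda)=0$, almost every geodesic ray from a point $x\in\hull_1$
ends in $\Omega$. Along such a ray the distance to $\hull$ starts at a value at
most $1$ and tends to infinity, so the ray spends at least unit time in $U$. In
polar coordinates about $x$ we have
$k_1(x,y)\,dy=\frac12(1-e^{-2t})\,dt\,d\sigma$, where $\sigma$ is area on the
sphere of directions. This density increases with $t$, so
\begin{equation}\label{cross}
T\chi_U(x)\ge4\pi\int_0^1\tfrac12(1-e^{-2t})\,dt>1,\qquad x\in\hull_1.
\end{equation}

By \eqref{cross}, the Cauchy--Schwarz inequality and \eqref{super}, almost
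everywhere on $\hull_1$,
$$1\le(T\chi_U)^2\le T\varphi\cdot T(\chi_U/\varphi)
\le L\,\varphi\,T(\chi_U/\varphi).$$
Integrate, use the symmetry of $T$, and apply \eqref{super} once more:
$$\vol(\hull_1/G)\le L\int_M\varphi\,T(\chi_U/\varphi)
=L\int_M\frac{\chi_U}{\varphi}\,T\varphi\le L^2\vol(U/G).$$
This is finite by Lemma~\ref{shell}, so $G$ is geometrically finite by (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dim2} and Corollary~\ref{area0}]
Elementary groups are geometrically finite, so in both statements $G$ is
non-elementary. If $\delta(G)\ge2$, then Theorem~\ref{main} gives
$\dim(\Lambda)=\delta(G)=2$, and both statements hold. Suppose $\delta(G)<2$.
If $G$ is geometrically infinite, Theorem~\ref{finite} shows that $\Lambda$ has
positive area, and hence dimension $2$. If instead $\area(\Lambda)=0$, the same
theorem shows that $G$ is geometrically finite. Then (a) and
Theorem~\ref{main} give $\dim(\Lambda)=\dim(\Lambda_c)=\delta(G)$.
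\end{proof}

\begin{thebibliography}{99}

\bibitem{AMS} H. Abels, G. A. Margulis and G. A. Soifer, Semigroups containing
proximal linear maps, {\it Israel J. Math.} 91 (1995), 1--30.

\bibitem{Ag} I. Agol, Tameness of hyperbolic 3-manifolds, arXiv:math/0405568.

\bibitem{Ah64} L. V. Ahlfors, Finitely generated Kleinian groups,
{\it Amer. J. Math.} 86 (1964), 413--429.

\bibitem{Ah81} L. V. Ahlfors, {\it M\"obius transformations in several
dimensions}, University of Minnesota, 1981.

\bibitem{BM} A. F. Beardon and B. Maskit, Limit points of Kleinian groups and
finite sided fundamental polyhedra, {\it Acta Math.} 132 (1974), 1--12.

\bibitem{Be} L. Bers, Inequalities for finitely generated Kleinian groups,
{\it J. Analyse Math.} 18 (1967), 23--41.

\bibitem{BJ} C. J. Bishop and P. W. Jones, Hausdorff dimension and Kleinian
groups, {\it Acta Math.} 179 (1997), 1--39; 1994 version, arXiv:math/9403222.

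\bibitem{Bo} B. H. Bowditch, Geometrical finiteness for hyperbolic groups,
{\it J. Funct. Anal.} 113 (1993), 245--317.

\bibitem{CG} D. Calegari and D. Gabai, Shrinkwrapping and the taming of
hyperbolic 3-manifolds, {\it J. Amer. Math. Soc.} 19 (2006), 385--446.

\bibitem{Ca} R. D. Canary, On the Laplacian and the geometry of hyperbolic
3-manifolds, {\it J. Differential Geom.} 36 (1992), 349--367.

\bibitem{CQY} S.-Y. A. Chang, J. Qing and P. C. Yang, On finiteness of Kleinian
groups in general dimension, arXiv:math/0305083.

\bibitem{Ch} I. Choi, Hausdorff dimension of sublinearly conical Myrberg limit
set, arXiv:2512.02829.

\bibitem{DSU} T. Das, D. Simmons and M. Urba\'nski, {\it Geometry and dynamics
in Gromov hyperbolic metric spaces}, Amer. Math. Soc., 2017.

\bibitem{EM} D. B. A. Epstein and A. Marden, Convex hulls in hyperbolic space,
a theorem of Sullivan, and measured pleated surfaces, in {\it Analytical and
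geometric aspects of hyperbolic space}, Cambridge Univ. Press, 1987.

\bibitem{Fa} K. J. Falconer, {\it Fractal geometry}, 3rd ed., Wiley, 2014.

\bibitem{Fu} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and
a problem in Diophantine approximation, {\it Math. Systems Theory} 1 (1967),
1--49.

\bibitem{Me} P. Mercat, Entropie des semi-groupes d'isom\'etries d'un espace
Gromov-hyperbolique, arXiv:1602.07809.

\bibitem{MY} M. Mj and W. Yang, Hausdorff dimension of non-conical and Myrberg
limit sets, arXiv:2506.04955.

\bibitem{NS} B. Nica and J. \v Spakula, Strong hyperbolicity,
{\it Groups Geom. Dyn.} 10 (2016), 951--964.

\bibitem{Pat} S. J. Patterson, The limit set of a Fuchsian group,
{\it Acta Math.} 136 (1976), 241--273.

\bibitem{Pau} F. Paulin, On the critical exponent of a discrete group of
hyperbolic isometries, {\it Differential Geom. Appl.} 7 (1997), 231--236.

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, {\it Equilibrium states
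in negative curvature}, Ast\'erisque 373 (2015), Section 4.4.

\bibitem{Sk} A. Skenderi, Free semigroups of large critical exponent,
arXiv:2502.02003.

\bibitem{St} B. O. Stratmann, The exponent of convergence of Kleinian groups;
on a theorem of Bishop and Jones, in {\it Fractal geometry and stochastics
III}, Birkh\"auser, 2004, 93--107.

\bibitem{Su79} D. Sullivan, The density at infinity of a discrete group of
hyperbolic motions, {\it Publ. Math. IH\'ES} 50 (1979), 171--202.

\bibitem{Su84} D. Sullivan, Entropy, Hausdorff measures old and new, and limit
sets of geometrically finite Kleinian groups, {\it Acta Math.} 153 (1984),
259--277.

\bibitem{Su87} D. Sullivan, Related aspects of positivity in Riemannian
geometry, {\it J. Differential Geom.} 25 (1987), 327--351.

\bibitem{Y} W. Yang, Statistically convex-cocompact actions of groups with
contracting elements, {\it Int. Math. Res. Not.} (2019), 7259--7323.

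\end{thebibliography}
\end{document}
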